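\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\vt}{\vartheta}

\title{Rebuilding a Mesh After a Catastrophe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a $d$-dimensional mesh or torus with $n$ nodes, and let $\vt\in(0,1)$. We construct a graph $G$ on the same $n$ nodes, with maximum degree bounded in terms of $d$ and $\vt$ alone, that has the following property. Whichever set $B$ of nodes fails, $G\setminus B$ contains a copy of every subgraph of $H$ with at most $n-(1+\vt)|B|$ nodes. Consequently, for every $k$, constant degree and
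\[
\lceil(1+\vt)k\rceil
\]
spare nodes suffice to preserve an entire mesh under $k$ worst-case faults. At least $k$ spares are necessary. Earlier constructions for the square mesh used $O(k^3)$ spares with constant degree, or $O(k^2/\log k)$ spares with polylogarithmic degree. The result also resolves two problems left open by Tamaki in 1996.

The proof takes the shadows and shifted blocks that Buchin, Har-Peled and Ol\'ah used for reliable spanners, and runs them on a family of commuting expanders.
\end{abstract}

\section{Introduction}

\paragraph{Fault tolerant networks.}
Many parallel programs are written for a fixed pattern of links, such as a mesh. When processors fail, one would like to find the same pattern among the survivors. Following Hayes \cite{Hay76}, a host graph $G$ is \emph{$k$-fault tolerant} for a target graph $H$ if $G\setminus B$ contains a copy of $H$ for every set $B$ of at most $k$ nodes. The two costs are the maximum degree of $G$ and the number $|V(G)|-|V(H)|$ of \emph{spares}. Throughout, $n=|V(H)|$.

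At least $k$ spares are needed, and using exactly $k$ forces the degree to grow with $k$. See \cite{BCH93} for meshes in this regime, and \cite{Ajt92} for general targets. Our question is how many spares are needed when the degree is constant.

\paragraph{Paths.}
The one-dimensional case is well understood. Alon and Chung \cite{AC88} used expanders to build a constant-degree host with $O(n)$ nodes that retains an $n$-node path after a constant fraction of its nodes fail. Yamada and Ueno \cite{YU03} achieved constant degree with $O(k)$ spares. A path is flexible, since it can be extended by any unused neighbor of its last node. A mesh has to close a $4$-cycle at almost every step, and expansion alone does not provide these cycles.

\paragraph{Meshes.}
The best bounds we know of for the $\sqrt n\times\sqrt n$ mesh are as follows.
\begin{center}
\begin{tabular}{lll}
Construction & Degree & Spares\\ \hline
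Bruck, Cypher and Ho \cite{BCH93} & $O(k)$ & $k$\\
Bruck, Cypher and Ho \cite{BCH97} & $O(1)$ & $O(k^3)$\\
Zhang \cite{Zha02} & $O(\log^3k)$ & $O(k^2/\log k)$\\
A tolerant path \cite{YU03} times a path & $O(1)$ & $O(k\sqrt n)$\\
This paper & $O(1)$ & $\lceil(1+\vt)k\rceil$
\end{tabular}
\end{center}
With constant degree and $O(n)$ nodes, these earlier hosts tolerate only $O(\sqrt n)$ faults. Tamaki \cite{Tam96} showed that $O(n)$ nodes and degree $O(\log\log n)$ suffice against \emph{random} faults of constant probability. He left open whether constant degree and $O(n)$ nodes suffice against such faults, and whether they suffice against $\Omega(n)$ worst-case faults.

\paragraph{Reliable hosts.}
The hosts above are designed for one value of $k$. For geometric spanners, Buchin, Har-Peled and Ol\'ah \cite{BHO}, strengthening a notion of Bose et al.\ \cite{BDMS13}, asked for a single graph in which any $k$ failures put at most $(1+\vt)k$ vertices out of use, for all $k$ at once. We ask the same of a host. What must survive is now a copy of the target, instead of a collection of short paths.

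\paragraph{Other notions of tolerance.}
Cole, Maggs and Sitaraman \cite{CMS97} showed that the mesh itself, with $n^{1/2-\varepsilon}$ worst-case faults, can simulate a healthy mesh with constant slowdown. Their simulation does not produce a subgraph. Hosts that contain a mesh in one color class of every edge coloring are studied in size-Ramsey theory, see \cite{CNT23}. There the number of nodes matters only up to a constant factor.

\subsection{Our results}

The results hold for every finite subgraph $H$ of the $d$-dimensional grid with diagonals, where $d$ is fixed.

\begin{enumerate}[label=(\Alph*)]
\item \textbf{Moving a mesh away from the failures.}
There is a constant-degree graph on $V(H)$ in which $H$ can be mapped off any set $F$ of up to a small constant fraction of the nodes. Adjacent vertices stay equal or adjacent, each node receives $O(1)$ vertices, and only $O(|F|)$ vertices move. See Theorem~\ref{thm:emulate}.

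\item \textbf{A $\vt$-reliable host of constant degree.}
One more expander turns the map of (A) into an injection and brings the loss down to $(1+\vt)|B|$. The degree is $O_d(\vt^{-O(1)})$. This is the main result, Theorem~\ref{thm:main}.

\item \textbf{Optimal number of spares.}
For every $k$, there is a $k$-fault tolerant host with this degree and $\lceil(1+\vt)k\rceil$ spares. For large $k$, degree $\Omega(1/\vt)$ is necessary. See Section~\ref{sec:spares}.

\item \textbf{Random faults.}
Constant degree and $O(n)$ nodes suffice when nodes and edges fail independently with any fixed probability below one. See Corollary~\ref{cor:random}. Together with (C), this answers both of Tamaki's problems affirmatively.
\end{enumerate}

\paragraph{Shadow.}
The plan of the proof comes from \cite{BHO}. There, a point is discarded if too large a fraction of its surroundings has failed, and the discarded set, called the shadow, is shown to be small. Shifted blocks at every scale then provide room to route around it. Section~4.2 of that paper iterates the shadow and builds a path from the largest scale down, avoiding one of the iterated shadows at each scale.

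We follow this plan, but we move whole blocks of the mesh, and we take shadows inside expanders. The iterated shadows then shrink geometrically, faster than the blocks grow. This is why the total damage is $O(|F|)$.

\paragraph{Other borrowed ideas.}
The $d+1$ diagonal shifts are due to Chan \cite{Cha98}, and also underlie locality-sensitive orderings \cite{CHJ20}. Turning colored nested covers into a map to a product of trees is a standard device in coarse geometry \cite{Dra03,LS05}. Closing a fault set under a threshold rule in an expander appears in Upfal \cite{Upf94}. The commuting expanders are the Ramanujan cubical complexes of Jordan and Livn\'e \cite{JL00}, recently used for lossless expansion in \cite{HLMRZ25}.

\section{Preliminaries}

\subsection{Problem definition and notation}

\begin{definition}
Let $\ZZ^d_\infty$ be the graph on $\ZZ^d$ in which $u$ and $v$ are adjacent when $\|u-v\|_\infty=1$. A \emph{$d$-dimensional grid graph} is a finite subgraph of $\ZZ^d_\infty$, not necessarily induced.
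\end{definition}

Every $d$-dimensional mesh is such a graph. Every cycle is a subgraph of $\ZZ^2_\infty$, using two rows, so every $d$-dimensional torus is a $2d$-dimensional grid graph. More generally, Krauthgamer and Lee \cite{KL07} proved that a graph whose balls of radius $r\ge2$ have at most $r^\rho$ vertices is a subgraph of $\ZZ^{O(\rho\log\rho)}_\infty$.

\begin{definition}
Let $H$ have $n$ vertices. A graph $G$ on $V(H)$ is a \emph{$\vt$-reliable host} for $H$ if, for every $B\subseteq V(H)$, the graph $G\setminus B$ contains a copy of every subgraph of $H$ with at most $n-(1+\vt)|B|$ vertices.
\end{definition}

\begin{definition}
An \emph{emulation} of $H$ in a graph $\Gamma$ is a map $V(H)\to V(\Gamma)$ that sends the ends of every edge to equal or adjacent vertices. Its \emph{load} is the largest number of vertices that have the same image.
\end{definition}

\subsection{Expanders}

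We need two kinds of expanders. The first is standard.

\begin{lemma}\label{lem:expander}
Let $V$ be a set of size $n$, and let $\xi\in(0,1/2)$. There are sets $N(v)\subseteq V$ of size $\xi^{-O(1)}$, for $v\in V$, with $u\in N(v)$ if and only if $v\in N(u)$, such that the following holds. For every $U\subseteq V$, the set $N(U)=\bigcup_{u\in U}N(u)$ satisfies
\[
|N(U)|\ge|U|/\xi\qquad\text{or}\qquad|N(U)|>(1-\xi)n.
\]
\end{lemma}

\begin{proof}
Take a constant-degree graph on $V$ in which every set $U$ of size at most $n/2$ has a closed neighborhood of size at least $(1+c)|U|$, where $c>0$ is an absolute constant \cite{HLW06}. Let $t=\lceil\log_{1+c}(1/\xi)\rceil$, and let $N(v)$ be the ball of radius $2t$ around $v$.

The ball of radius $t$ around any set $U$ has at least $|U|/\xi$ elements, or more than $n/2$. In the second case, the ball of radius $t$ around $W=V\setminus N(U)$ is disjoint from it, and so has fewer than $n/2$ elements. Hence $|W|/\xi<n/2$.
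\end{proof}

The second kind consists of several expanders on one vertex set, whose edges fit together like the directions of a product of trees.

\begin{theorem}[\cite{LPS88,JL00}]\label{thm:commute}
For all $d$ and $D$ there are integers $D_0,\dots,D_d\ge D$ and a constant $c$ with the following property. Let $T_i$ be the infinite $D_i$-regular tree, and let $\TT=T_0\times\dots\times T_d$. For every $m\ge1$ there are a set $X$ with $m\le|X|\le cm$, a $D_i$-regular graph $X_i$ on $X$ for each $i$, and a map $\pi\colon\TT\to X$, such that:
\begin{enumerate}[label=(\Roman*)]
\item The adjacency matrix $A_i$ of $X_i$ satisfies $\|A_if\|_2\le2\sqrt{D_i}\,\|f\|_2$ for every $f$ orthogonal to the constants.
\item For every $z\in\TT$ and every $i$, the $D_i$ points obtained by replacing $z_i$ with one of its neighbors in $T_i$ are mapped by $\pi$ bijectively onto the neighbors of $\pi(z)$ in $X_i$.
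\end{enumerate}
\end{theorem}

We recall how this form follows from the cited construction; see also \cite[Section~7.4]{Lub94} and \cite{HLMRZ25}. Fix distinct primes $p_0,\dots,p_d\ge D$ congruent to $1$ modulo $4$, and set $D_i=p_i+1$. Let $\Sigma_i$ be the set of the $p_i+1$ integer quaternions of norm $p_i$ with odd positive real part. Let $\Lambda$ be the group that all these quaternions generate, modulo scalars.

The group $\Lambda$ acts on the Bruhat--Tits tree $T_i$ of $\mathrm{PGL}_2(\mathbb Q_{p_i})$. The elements of $\Sigma_i$ send the base vertex of $T_i$ to its $D_i$ neighbors, and fix the base vertices of the other trees. An element of $\Lambda$ fixing all the base vertices is represented by an integer quaternion of norm $1$ with odd real part, so it is trivial. Thus $\Lambda$ acts simply transitively on $\TT$, and we identify the two.

Now take a prime $Q\equiv1\pmod{4p_0\cdots p_d}$ with $Q>\max_ip_i^8$. Each $p_i$ is a square modulo $Q$, so reduction modulo $Q$ gives a homomorphism $\pi\colon\Lambda\to X=\mathrm{PSL}_2(\mathbb F_Q)$. The Cayley graph $X_i$ with generators $\pi(\Sigma_i)$ is the non-bipartite Ramanujan graph of \cite{LPS88}. This gives (I) and (II). The prime number theorem for arithmetic progressions supplies a $Q$ for which $|X|=Q(Q^2-1)/2$ lies in the required range.

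\subsection{Disjoint representatives}

\begin{theorem}[Haxell \cite{Hax95}]\label{thm:haxell}
Let $(\mathcal F_\beta)_{\beta\in I}$ be finitely many families of subsets of a finite set, all subsets having size at most $K$. Suppose that for every nonempty $J\subseteq I$, no set of at most $(2K-1)(|J|-1)$ elements meets every member of $\bigcup_{\beta\in J}\mathcal F_\beta$. Then one can choose a member of each $\mathcal F_\beta$ so that the chosen sets are pairwise disjoint.
\end{theorem}

\section{Moving a mesh away from the failures}

Fix a $d$-dimensional grid graph $H$ with vertex set $V$, and let $n=|V|$. We use the following constants, which depend only on $d$:
\[
q=d+1,\quad b=2q+1,\quad K=(qb)^d,\quad \kappa=Kb^d,\quad g=(1+\kappa)^q,\quad \eta=\frac1{16qK\kappa+2g}.
\]
Apply Theorem~\ref{thm:commute} with $D\ge64qK^2/\eta$ and $m=8K^2n$. Then $8K^2n\le|X|=O_d(n)$.

\subsection{Shifted blocks}

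For a \emph{color} $i\in\{0,\dots,d\}$ and a \emph{level} $j\ge0$, partition $\ZZ^d$ into half-open cubes of side $qb^j$, one of which has its lowest corner at $ib^j(1,\dots,1)$. These cubes are the \emph{cells} of color $i$ and level $j$. For $j\geq1$ we have $ib^j-ib^{j-1}=2i\cdot qb^{j-1}$, so each cell of level $j$ is a union of $b^d$ cells of level $j-1$ and the same color. Removing the outermost layer of these subcells leaves a cube of $(b-2)^d$ subcells, which we call a \emph{block} of color $i$ and level $j$.

A \emph{tile} of level $j\ge1$ is a cube of the unshifted partition of $\ZZ^d$ into cubes of side $b^{j-1}$. Tiles of level $1$ are single points.

\begin{lemma}\label{lem:blocks}
The blocks have the following properties.
\begin{enumerate}[label=(\Alph*)]
\item For every $j\ge1$, every point lies in some block of level $j$.
\item Blocks of the same color and level are disjoint. A block is contained in, or disjoint from, each block of the same color and higher level.
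\item Every block of level at least $j$ is a union of tiles of level $j$. There are at most $K$ of these tiles if the block has level $j$, and at most $\kappa$ if it has level $j+1$.
\item Suppose $\|u-v\|_\infty=1$, and a block contains exactly one of $u$ and $v$. Then no other block of the same color, and of the same or lower level, contains $u$ or $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) A point misses the blocks of color $i$ and level $j$ only if one of its coordinates lies in $[ib^j-qb^{j-1},\,ib^j+qb^{j-1})$ modulo $qb^j$. As $2q<b$, these intervals are disjoint for different $i$. So the $d$ coordinates rule out at most $d$ of the $d+1$ colors.

(B) Cells of one color are nested, and a block is a union of cells of the level below it.

(C) The faces of a block of level $j'$ lie at multiples of $b^{j'-1}$, and its side is less than $qb^{j'}$.

(D) If a block contains one of $u$ and $v$, then its cell contains both, because of the removed layer. Let $j$ be the level of the given block. Then $u$ and $v$ share a cell of level $j$, which holds no other block of that color and level. They lie in different cells of level $j-1$, and so in different cells of all lower levels. Hence no block of that color and lower level contains either of them.
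\end{proof}

From now on we identify blocks and tiles with their intersections with $V$, and ignore the empty ones.

\subsection{Bounding the size of the shadow}

\begin{definition}
The \emph{shadow} $\Sh(Y)$ of a set $Y\subseteq X$ is the set of all $x\in X$ such that, for some $i$, at least $D_i/(2K)$ of the neighbors of $x$ in $X_i$ belong to $Y$.
\end{definition}

The shadow is monotone in $Y$. It need not contain $Y$.

\begin{lemma}\label{lem:shadow}
If $|Y|\le2Kn$, then $|\Sh(Y)|\le\eta|Y|$.
\end{lemma}

\begin{proof}
Let $f=\mathbf 1_Y-|Y|/|X|$. Then $f$ is orthogonal to the constants, and $\|f\|_2^2\le|Y|$. Since $|Y|/|X|\le1/(4K)$, a vertex $x$ with at least $D_i/(2K)$ neighbors in $Y$ in the graph $X_i$ has $(A_if)(x)\ge D_i/(4K)$. By Theorem~\ref{thm:commute}(I), the number of such vertices is at most
\[
\frac{4D_i|Y|}{(D_i/(4K))^2}=\frac{64K^2|Y|}{D_i}\le\frac{\eta|Y|}{q}.
\]
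Summing over the $q$ colors gives the claim.
\end{proof}

\begin{lemma}\label{lem:iterate}
For every $F\subseteq X$ with $|F|\le n$, there are sets $Y_0\supseteq Y_1\supseteq\cdots$ with $F\subseteq Y_0$, such that $Y_{j+1}=\Sh(Y_j)$ and $|Y_j|\le2\eta^j|F|$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Start with $Y=F$, and repeatedly replace $Y$ by $F\cup\Sh(Y)$. The sets increase, by monotonicity. Their size never exceeds $2|F|$, since $|Y|\le2|F|$ implies $|F\cup\Sh(Y)|\le|F|+2\eta|F|\le2|F|$. The process therefore stabilizes at a set $Y_0\supseteq F$ with $\Sh(Y_0)\subseteq Y_0$. Its iterated shadows decrease by monotonicity, and Lemma~\ref{lem:shadow} bounds their sizes.
\end{proof}

\subsection{Moving the blocks}

Translate $V$ and choose $L$ so that $V\subseteq[0,b^L)^d$ and $2^L>2n$. The second condition ensures that $Y_L=\varnothing$ in Lemma~\ref{lem:iterate}.

A \emph{run} is the following process. Each $v\in V$ holds a \emph{point} $z(v)\in\TT$, and its \emph{position} is $\pi(z(v))\in X$. Initially all vertices hold the same fixed point. For $j=L,\dots,1$, and for $i=0,\dots,d$ within each $j$, there is a \emph{round} $(j,i)$. In this round, every block of level $j$ and color $i$ makes a \emph{move}: it picks a neighbor in $T_i$ of the $i$th coordinate of its vertices, and this neighbor becomes their new $i$th coordinate.

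This is well defined. By Lemma~\ref{lem:blocks}(B), all vertices of the block have the same $i$th coordinate before the round. By Lemma~\ref{lem:blocks}(C), all vertices of a tile of level $j$ hold the same point throughout the rounds of level $j$, so we can speak of the position of the tile.

The \emph{footprint} of a move is the set of positions of the block's vertices just after the move. It has at most $K$ elements. A round is \emph{thin} if every $x\in X$ lies in the footprints of at most two of its blocks. Let $X^*$ be the graph on $X$ that joins vertices at distance at most $q$ in $X_0\cup\dots\cup X_d$. It has degree $O_d(1)$.

\begin{lemma}\label{lem:dilation}
The final positions of any run form an emulation of $H$ in $X^*$.
\end{lemma}

\begin{proof}
Fix an edge $uv$ and a color $i$. The $i$th coordinates of $z(u)$ and $z(v)$ agree until some block of color $i$ contains exactly one of the two vertices. After that move they are adjacent in $T_i$, and by Lemma~\ref{lem:blocks}(D) neither changes again. So the final points differ by at most one step in each of the $q$ coordinates. Now apply Theorem~\ref{thm:commute}(II).
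\end{proof}

The load does not build up over the levels, because every vertex moves at every level.

\begin{lemma}\label{lem:load}
If all rounds before $(j,i)$ are thin, then at the start of round $(j,i)$ at most $4q\kappa$ tiles of level $j$ share a position. If all rounds are thin, then the final emulation has load at most $2qK$.
\end{lemma}

\begin{proof}
There are at most $b^d$ tiles of level $L$, so assume $j<L$. By Lemma~\ref{lem:blocks}(A), the last move of each tile was in one of the at most $2q$ earlier rounds of level $j$ or $j+1$. Each such round puts vertices of at most two blocks at a given position, and each of these blocks has at most $\kappa$ tiles of level $j$. This proves the first claim. For the second, the last move of every vertex is in one of the $q$ rounds of level $1$, whose blocks have at most $K$ vertices.
\end{proof}

The next lemma uses the shadow twice, to avoid failures and to avoid collisions.

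\begin{lemma}\label{lem:round}
Suppose that all rounds before $(j,i)$ are thin, and that at the start of round $(j,i)$ no position lies in $\Sh(Y)$, for some $Y\subseteq X$. Then any set $I$ of blocks of this round can be given moves whose footprints are pairwise disjoint and avoid $Y$.
\end{lemma}

\begin{proof}
For $\beta\in I$, let $\mathcal F_\beta$ be the family of footprints of those moves of $\beta$ that avoid $Y$. Suppose the claim fails. By Theorem~\ref{thm:haxell}, there are a nonempty $J\subseteq I$ and a set $Z\subseteq X$ with $|Z|\le2K|J|$ that meets every member of $\mathcal F_\beta$, for every $\beta\in J$. The blocks of a round are disjoint, so $|J|\le n$, and Lemma~\ref{lem:shadow} applies to $Z$.

Consider $\beta\in J$ and one of its at most $K$ tiles of level $j$. By Theorem~\ref{thm:commute}(II), the $D_i$ moves of $\beta$ send this tile to the $D_i$ neighbors of its position in $X_i$. Fewer than $D_i/(2K)$ of these lie in $Y$. So fewer than $D_i/2$ moves of $\beta$ have a footprint meeting $Y$. If no tile of $\beta$ were positioned in $\Sh(Z)$, then likewise fewer than $D_i/2$ moves would have a footprint meeting $Z$. Some move would then avoid both sets, contrary to the choice of $Z$.

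Thus every block in $J$ has a tile positioned in $\Sh(Z)$. By Lemmas~\ref{lem:load} and~\ref{lem:shadow},
\[
|J|\le4q\kappa\,|\Sh(Z)|\le4q\kappa\,\eta\cdot2K|J|<|J|,
\]
which is impossible.
\end{proof}

\subsection{Construction of the emulations}

\subsubsection{The construction}

\paragraph{The base run.}
In every round, apply Lemma~\ref{lem:round} with $Y=\varnothing$ to all the blocks. The footprints in each round are pairwise disjoint, so every round is thin and the lemma keeps applying. Fix one such run, and let $\varphi\colon V\to X$ give its final positions. It does not depend on any failure set.

\paragraph{The repair run.}
Let $F\subseteq X$ with $|F|\le n$, and take the sets $Y_j$ of Lemma~\ref{lem:iterate}. We perform a second run. In round $(j,i)$, a block is \emph{clean} if
\begin{enumerate}[label=(\roman*)]
\item each of its vertices holds the same point as at the start of this round in the base run, and
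\item the footprint of its move in the base run avoids $Y_{j-1}$.
\end{enumerate}
The other blocks of the round are \emph{dirty}. Clean blocks repeat their moves from the base run. The dirty blocks get their moves from Lemma~\ref{lem:round}, with $Y=Y_{j-1}$. Let $\varphi_F$ give the final positions.

\subsubsection{Analysis}

\begin{lemma}\label{lem:repair}
The repair run is well defined, and $\varphi_F$ is an emulation of $H$ in $X^*\setminus F$ with load at most $2qK$.
\end{lemma}

\begin{proof}
We show by induction that at the start of each round of level $j$, all earlier rounds are thin and no position lies in $Y_j=\Sh(Y_{j-1})$. This holds initially, as $Y_L=\varnothing$, and it is exactly what Lemma~\ref{lem:round} requires.

In a round of level $j$, the footprints of the clean blocks are pairwise disjoint, and so are those of the dirty blocks. The round is therefore thin. Every vertex that moves lands outside $Y_{j-1}$, and hence outside $Y_j$. The other vertices stay outside $Y_j$. By the end of level $j$ every vertex has moved, so all positions lie outside $Y_{j-1}$. This completes the induction.

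The final positions avoid $Y_0\supseteq F$. The rest follows from Lemmas~\ref{lem:dilation} and~\ref{lem:load}.
\end{proof}

\begin{lemma}\label{lem:damage}
The maps $\varphi_F$ and $\varphi$ differ on at most $4gK|F|$ vertices.
\end{lemma}

\begin{proof}
Let $m_{j,i}$ be the number of dirty blocks in round $(j,i)$. Let $M_j=\sum_im_{j,i}$, and let $M_{L+1}=0$.

At most $|Y_{j-1}|$ blocks of round $(j,i)$ violate (ii), since their footprints in the base run are disjoint. A block that violates (i) contains a vertex whose point differs between the two runs. That vertex has already moved, and its last move was made by a block of level $j$ or $j+1$. This earlier block was dirty, because a clean block leaves its vertices at the same points as in the base run. It has at most $\kappa$ tiles of level $j$, so it meets at most $\kappa$ blocks of round $(j,i)$. Consequently,
\[
m_{j,i}\le\kappa s_i,\qquad\text{where}\quad s_i=|Y_{j-1}|+M_{j+1}+\sum_{i'<i}m_{j,i'}.
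\]
Thus $s_{i+1}\le(1+\kappa)s_i$, and $M_j\le s_q\le g\,(|Y_{j-1}|+M_{j+1})$. Unrolling this recurrence, and using $g\eta\le1/2$, we get
\[
M_1\le\sum_{j\ge1}g^j|Y_{j-1}|\le2g|F|\sum_{j\ge1}(g\eta)^{j-1}\le4g|F|.
\]
If $\varphi_F(v)\ne\varphi(v)$, then the last move of $v$ was made by a dirty block of level $1$. Each such block has at most $K$ vertices.
\end{proof}

It remains to transfer the emulations from $X$ to $V$.

\begin{theorem}\label{thm:emulate}
For every $d$ there is a constant $C\ge1$ such that the following holds. For every $d$-dimensional grid graph $H$ on a set $V$ of $n$ vertices, there is a graph $\Gamma$ on $V$ with maximum degree at most $C$. For every $F\subseteq V$ with $|F|\le n/C$, there is an emulation $\theta$ of $H$ in $\Gamma\setminus F$ that has load at most $C$ and fixes all but at most $C|F|$ vertices.
\end{theorem}

\begin{proof}
Let $c=c(d)$ be an integer that bounds $|X|/n$, the degree of $X^*$, $2qK$ and $4gK$. Let $C=(c+1)^3$. Choose a map $\omega\colon X\to V$ that is at most $c$-to-one. Say that $u\in V$ \emph{owns} $\varphi(u)$ and all elements of $\omega^{-1}(u)$. Each $u$ owns at most $c+1$ elements, and each $x\in X$ has between $1$ and $c+1$ owners. Join two distinct vertices in $\Gamma$ if they own equal or adjacent vertices of $X^*$. The degree of $\Gamma$ is at most $C$.

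Given $F$, let $F'\subseteq X$ be the set of elements with an owner in $F$. Then $|F'|\le(c+1)|F|\le n$. Let $\theta(v)$ be an owner of $\varphi_{F'}(v)$, taking $\theta(v)=v$ whenever $\varphi_{F'}(v)=\varphi(v)$. By Lemma~\ref{lem:repair}, $\theta$ is an emulation in $\Gamma$, it avoids $F$, and its load is at most $c(c+1)$. By Lemma~\ref{lem:damage}, it moves at most $c(c+1)|F|$ vertices.
\end{proof}

\section{Building a reliable host}

This section uses only the statement of Theorem~\ref{thm:emulate}. We give each node of $\Gamma$ a constant number of possible substitutes, and assign distinct surviving substitutes by a matching.

\subsection{The construction}

Take $\Gamma$ and $C$ from Theorem~\ref{thm:emulate}. Let $\xi=\vt/(16C)$, and take the sets $N(v)\subseteq V$ of Lemma~\ref{lem:expander}. Two distinct nodes $x,x'\in V$ are adjacent in $G$ if $x\in N(u)$ and $x'\in N(u')$ for some $u,u'$ that are equal or adjacent in $\Gamma$. By the symmetry of $N$, the degree of $G$ is at most $(C+1)\xi^{-O(1)}$.

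\subsection{Analysis}

Fix a failure set $B\subseteq V$ of size $k$. We may assume that $(1+\vt)k<n$, since otherwise there is nothing to embed. Then $k<(1-\vt/2)n$. Call a set $U\subseteq V$ \emph{starved} if $|N(U)\setminus B|\le C|U|$. Let $F$ be a largest starved set among those of size at most $4\xi n$. It exists because the empty set is starved.

\begin{lemma}\label{lem:prune}
We have $|F|\le2\xi k$. No nonempty set $U\subseteq V\setminus F$ with $|U|\le2\xi n$ is starved.
\end{lemma}

\begin{proof}
We have
\[
|N(F)|\le k+C|F|<(1-\vt/2)n+\vt n/4\le(1-\xi)n.
\]
Lemma~\ref{lem:expander} therefore gives $|F|/\xi\le k+C|F|$. As $C\le1/(2\xi)$, the first claim follows. If a set $U$ as in the second claim were starved, then $F\cup U$ would be a larger starved set of size at most $4\xi n$.
\end{proof}

Since $|F|\le4\xi n\le n/C$, Theorem~\ref{thm:emulate} provides an emulation $\theta$ that avoids $F$.

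\begin{lemma}\label{lem:hall}
If $A\subseteq V$ and $|A|\le n-(1+\vt)k$, then $|N(\theta(A))\setminus B|\ge|A|$.
\end{lemma}

\begin{proof}
Assume $A\neq\varnothing$, and let $U=\theta(A)\subseteq V\setminus F$. If $|U|\le2\xi n$, then Lemma~\ref{lem:prune} and the bound on the load give $|N(U)\setminus B|>C|U|\ge|A|$.

Suppose that $|U|>2\xi n$. Let $W=V\setminus N(U)$, and let $a=n-|A|\ge(1+\vt)k$. By symmetry, $N(W)$ is disjoint from $U$, so $|N(W)|\le n-|U|<(1-\xi)n$. Lemma~\ref{lem:expander} then gives $|W|\le\xi(n-|U|)$.

The map $\theta$ fixes all but at most $C|F|\le k$ vertices. Hence $|U|\ge|A|-k$, and
\[
|W|\le\xi(a+k)\le2\xi a\le\frac{\vt}{1+\vt}\,a\le a-k.
\]
It follows that $|N(U)\setminus B|\ge n-|W|-k\ge n-a=|A|$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $\vt\in(0,1)$, every $d$-dimensional grid graph $H$ has a $\vt$-reliable host of maximum degree $O_d(\vt^{-O(1)})$.
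\end{theorem}

\begin{proof}
Let $H'$ be a subgraph of $H$ with at most $n-(1+\vt)|B|$ vertices. By Lemma~\ref{lem:hall} and Hall's theorem, there is an injection $\psi$ on $V(H')$ with $\psi(v)\in N(\theta(v))\setminus B$ for every $v$. If $uv$ is an edge of $H'$, then $\theta(u)$ and $\theta(v)$ are equal or adjacent in $\Gamma$. So the distinct nodes $\psi(u)$ and $\psi(v)$ are adjacent in $G$. Thus $\psi$ embeds $H'$ in $G\setminus B$.
\end{proof}

\section{Spare nodes and random faults}\label{sec:spares}

\subsection{Worst-case faults}

\begin{corollary}\label{cor:spares}
For every $k$ and every $\vt\in(0,1)$, every $d$-dimensional grid graph $H$ has a $k$-fault tolerant host with $\lceil(1+\vt)k\rceil$ spares and maximum degree $O_d(\vt^{-O(1)})$.
\end{corollary}

\begin{proof}
Add $\lceil(1+\vt)k\rceil$ isolated vertices to $H$. The result is still a $d$-dimensional grid graph. Apply Theorem~\ref{thm:main} to it, with $H$ as the subgraph to be embedded.
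\end{proof}

Taking $k=n$ gives a constant-degree host with $O(n)$ nodes that tolerates $n$ worst-case faults. The following simple bound shows that the excess $\vt k$ cannot be replaced by $o(k)$ while the degree stays constant.

\begin{lemma}
Suppose that $H$ is nonempty and has no isolated vertices. Every $k$-fault tolerant host for $H$ with maximum degree $\Delta$ has at least $k+\lfloor k/(\Delta+1)\rfloor$ spares.
\end{lemma}

\begin{proof}
The host has more than $k$ nodes, so it has an independent set $I$ of size $\lfloor k/(\Delta+1)\rfloor$. It also has more than $k$ nodes outside $I$, since otherwise deleting them would leave no edge. Delete exactly $k$ nodes outside $I$, including all neighbors of $I$. The surviving copy of $H$ uses no deleted node and no node of $I$.
\end{proof}

\subsection{Random faults}

\begin{corollary}\label{cor:random}
Fix $d$ and $p<1$. For every $d$-dimensional grid graph $H$ with $n$ vertices, there is a graph with $O(n)$ nodes and degree $O(1)$ that has the following property. If its nodes and edges fail independently, each with probability at most $p$, then the surviving graph contains $H$ with probability $1-e^{-\Omega(n)}$.
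\end{corollary}

\begin{proof}
Let $G$ be the host of Corollary~\ref{cor:spares} for $k=n$ and $\vt=1/2$. It has at most $3n$ nodes, and its maximum degree $\Delta$ is constant. Replace each node by $t$ copies, and each edge by a complete bipartite graph.

Let $r=3^d$, which bounds the degree of $H$. Call a node $x$ of $G$ \emph{bad} if there is a set of at most $r$ copies of neighbors of $x$ such that no copy of $x$ survives together with its edges to all of them. The probability of this is at most
\[
(\Delta t+1)^r\bigl(1-(1-p)^{r+1}\bigr)^t,
\]
which is at most $1/6$ for a large enough constant $t$. So the expected number of bad nodes is at most $n/2$.

Group the failures according to the node or edge of $G$ they come from. There are $O(n)$ independent groups, and each affects whether at most two nodes are bad. By the bounded differences inequality, with probability $1-e^{-\Omega(n)}$ there are at most $n$ bad nodes. In that case $H$ embeds in $G$ avoiding them. Go through the vertices of this embedding one at a time. For each, choose a surviving copy that is joined by surviving edges to the copies already chosen for its neighbors in $H$. Such a copy exists because the node is not bad.
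\end{proof}

\section{Conclusions}

In every fixed dimension, a mesh can be protected with constant degree and $(1+\vt)k$ spares, and one host serves for all $k$. The constants are large, and we have not tried to reduce them. The best degree lies between $\Omega(1/\vt)$ and $\vt^{-O(1)}$, and its exact order remains open.

The geometry of the target enters the construction only through the blocks and tiles of Lemma~\ref{lem:blocks}, where it matters that a block splits into a bounded number of tiles. We do not know whether all planar graphs of bounded degree have reliable hosts of constant degree.

\end{document}
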